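\documentclass[reqno,a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\title{Oscillation between Type I and Type II Blow-Up\\ and the Structure of the Singular Sets of the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\providecommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Sc}{R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\geq4$, we construct a complete Ricci flow which satisfies a global Type~I bound along one sequence of times, while along another sequence its curvature at a fixed point exceeds any prescribed rate. We then show that noncollapsed three-dimensional flows do not oscillate: at each singular point, $(T-t)\Sc$ converges to $1$, $3/2$ or $\infty$. On a closed three-manifold, the Type~II points form finitely many open balls whose boundaries consist of Type~I points, and such balls are present exactly when the flow is of Type~II. These results disprove both conjectures made by Buzano and Di Matteo in their local singularity analysis, and confirm their non-oscillation conjecture for closed three-manifolds.
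\end{abstract}

\section{Introduction}
\subsection{Type I and Type II Singular Points}

Let $(M^n,g(t))$, $t\in[0,T)$, $T<\infty$, be a solution of the Ricci flow $\partial_tg=-2\Ric$. Throughout this article, flows are connected, complete, and have bounded curvature on compact time intervals. If the curvature becomes unbounded as $t\nearrow T$, then following Hamilton \cite{ham2} the flow is of \emph{Type~I} if $(T-t)\sup_M\abs{\Rm}$ stays bounded and of \emph{Type~II} otherwise. The second condition only asks for fast blow-up along \emph{some} sequence of times. It leaves open whether a singularity must eventually settle on one of the two behaviours.

Buzano and Di Matteo \cite{BD} localised Hamilton's classification, extending the work of Enders, M\"uller and Topping \cite{EMT} on Type~I flows. By Theorem~1.4 of \cite{BD}, their notions can be phrased as follows.

\begin{definition}[Riemann Scale and Singular Sets]
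The \emph{Riemann scale} $r_{\Rm}(p,t)$ is the supremum of all $r>0$ such that $\abs{\Rm}<r^{-2}$ on $B_{g(t)}(p,r)\times\big((t-r^2,t+r^2)\cap(0,T)\big)$. The \emph{singular set} $\Sigma\subseteq M$ consists of the points having no neighbourhood on which the curvature stays bounded. A point $p\in\Sigma$ lies in the \emph{Type~I singular set} $\Sigma_I$ if
\begin{equation}\label{eq.type}
\limsup_{t\nearrow T}\,(T-t)\,r_{\Rm}^{-2}(p,t)<\infty,
\end{equation}
and in the \emph{Type~II singular set} $\Sigma_{II}$ otherwise.
\end{definition}

They proved that $(T-t)r_{\Rm}^{-2}(p,t)>1$ for all $t$ if $p\in\Sigma$, so the curvature cannot alternate between the Type~I rate and a slower one. In \cite{BD2}, they showed that the scalar curvature blows up at the Type~I rate at every point of $\Sigma_I$. Concerning $\Sigma_{II}$, they made two conjectures.
\begin{enumerate}[(A)]
\item (\cite[Conjecture 2.6]{BD}) The $\limsup$ in \eqref{eq.type} can be replaced by a $\liminf$. In other words, the curvature cannot oscillate between Type~I and Type~II rates.
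\item (\cite[Conjecture 1.8]{BD}) The singular density $\Theta$ of \cite[Definition 1.6]{BD} is lower semicontinuous, and in particular its zero set $\Sigma_{II}$ is closed.
\end{enumerate}
The other main theme of \cite{BD}, the extension problem for bounded scalar curvature, has recently been addressed in \cite{oa1,oa2}. Here we study the two conjectures.

\subsection{An Oscillating Singularity}

Our first theorem shows that a singularity can change its type infinitely often.

\begin{theorem}[Oscillation between Type I and Type II]\label{thm.osc}
There is a constant $C$ with the following property. For every $n\geq4$ and every nonincreasing $\Phi\colon(0,\infty)\to(0,\infty)$, there exist a Ricci flow $(M^n,g(t))$ on $[0,T)$, $T<\infty$, a point $p\in M$ and sequences $t_i,t_i'\nearrow T$ such that
\begin{equation}\label{eq.osc}
\sup_M\abs{\Rm}(\cdot,t_i)\leq\sup_M r_{\Rm}^{-2}(\cdot,t_i)\leq\frac{C}{T-t_i}
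\qquad\text{and}\qquad
\abs{\Ric}(p,t_i')\geq\Phi(T-t_i').
\end{equation}
In particular, Conjecture (A) is false in every dimension $n\geq4$.
\end{theorem}

Any finite number of these oscillations can be realised on a closed manifold.

\begin{corollary}[Oscillations on a Closed Manifold]\label{cor.closed}
There is a constant $C$ such that for all $J\in\mathbb N$ and $\Lambda>0$ there exist a Ricci flow on $S^2\times S^2$ with singular time $T<\infty$ and times $t_1<t_1'<\dots<t_J<t_J'<T$ with $(T-t_i)\max\abs{\Rm}(\cdot,t_i)\leq C$ and $(T-t_i')\max\abs{\Ric}(\cdot,t_i')\geq\Lambda$.
\end{corollary}

Type~II singularities were constructed for instance in \cite{GZ,AIK,wu,app,dig,sto}, but we are not aware of an earlier example satisfying \eqref{eq.osc}. The closest work is that of Appleton \cite{app}, whose symmetry class, preserved inequalities and curvature estimate we use. The idea of producing irregular behaviour by modifying the initial data further and further out is familiar from the semilinear heat equation \cite{PY}.

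Let us describe the mechanism informally. Our four-manifold is a capped half-cylinder whose cross-sections are quotients of Berger spheres. Each cross-section has its own extinction time, and as these times are reached the cap travels down the cylinder, much faster than the Type~I rate allows. If the Hopf fibres have a very small length $\ell$, the cap can also travel like a cigar soliton, with speed of order $\ell^{-1}$. We let it slow down to this speed and keep it until $T-t\sim\ell^2$, when its curvature $\ell^{-2}$ is of Type~I size. The cross-sections then become round, the cap accelerates, and the cycle restarts with a much smaller $\ell$. Since the fibres must become shorter along the cylinder, the monotonicity assumed in \cite{app} is lost. We have to show that no neckpinch interrupts the process, and that the cap slows down by a universal amount however fast it was moving before.

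The flows in Theorem \ref{thm.osc} have $\inj(M,g(0))=0$, which the hypotheses of Conjecture~(A) permit. We do not decide whether infinitely many oscillations can occur on a closed manifold of dimension $n\geq4$.

\subsection{The Singular Sets in Dimension Three}

For noncollapsed three-dimensional flows, we determine the behaviour at every singular point.

\begin{theorem}[Pointwise Trichotomy]\label{thm.tri}
Let $(M^3,g(t))$ be a Ricci flow on $[0,T)$, $T<\infty$, with $\inj(M,g(0))>0$. For every $p\in\Sigma$, one of the following holds as $t\nearrow T$.
\begin{enumerate}[i)]
\item $(T-t)\Sc(p,t)\to3/2$, and $M$ shrinks to a round point.
\item $(T-t)\Sc(p,t)\to1$, and every limit of $(M,\Sc(p,t)g(t),p)$ is a round cylinder or a quotient of it.
\item $(T-t)\Sc(p,t)\to\infty$, and $(M,\Sc(p,t)g(t),p)$ converges to the Bryant soliton based at its tip.
\end{enumerate}
The limit of $(T-t)r_{\Rm}^{-2}(p,t)$ exists. It is finite in the first two cases and infinite in the third. Moreover, $\Sigma_{II}$ is open and each of its components is homeomorphic to $\R^3$.
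\end{theorem}

For these flows, this proves Conjecture (A) and answers the finer question in \cite[Remark 2.8]{BD}. On closed manifolds, the local and global notions of Type~II also agree.

\begin{theorem}[Structure of the Type II Singular Set]\label{thm.structure}
Let $(M^3,g(t))$ be a closed Ricci flow with singular time $T<\infty$. Then $(T-t)\max_M\Sc$ converges to $1$, $3/2$ or $\infty$, and the flow is of Type~II if and only if $\Sigma_{II}\neq\emptyset$. In this case, $\Sigma_{II}$ is a finite disjoint union of open balls and $\emptyset\neq\partial\Sigma_{II}\subseteq\Sigma_I$.
\end{theorem}

In particular, such a flow is of Type~I whenever $\Sigma$ has empty interior. Type~II flows on $S^3$ exist by Gu and Zhu \cite{GZ}, and a flat torus factor does not change the Riemann scale. We therefore obtain the following.

\begin{corollary}
Conjecture (B) fails for every closed three-dimensional Type~II flow, and it fails on closed manifolds in every dimension $n\geq3$.
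\end{corollary}

The article is organised as follows. Section \ref{sec.berger} sets up the symmetric flows. Section \ref{sec.smooth} contains the estimate that excludes premature singularities, and Section \ref{sec.typeI} the one that restores the Type~I rate. Theorem \ref{thm.osc} is proved in Section \ref{sec.construction}. Section \ref{sec.three} is independent of the others and proves the three-dimensional results, building on Perelman's canonical neighbourhood theorem \cite{per} and Brendle's classification \cite{bre}.

\section{Ricci Flows with Berger Cross-Sections}\label{sec.berger}

Fix $k=200$. Let $M$ be the total space of the line bundle $\mathcal O(-k)$ over $\mathbb{CP}^1$ and let $S$ be its zero section. On $M\setminus S=(0,\infty)\times S^3/\Z_k$, with time-independent radial coordinate $x$, we consider metrics
\begin{equation}\label{eq.metric}
g=ds^2+a^2\omega_1^2+b^2(\omega_2^2+\omega_3^2).
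\end{equation}
Here $s$ is the distance from $S$, and $\omega_1,\omega_2,\omega_3$ is an invariant orthonormal coframe of the unit sphere with $\omega_1$ dual to the Hopf fibres. The metric is smooth if $a$ is odd and $b$ is even in $s$, with $a_s=k$ and $b>0$ on $S$. We set
\[
u=(\log a,\log b),\quad u_s=(\alpha,\beta),\quad N=\alpha^2+2\beta^2,\quad Q=\frac ab,\quad v=a_s,\quad z=\frac{b_s}{Q}.
\]
Thus $\alpha=v/a$ and $\beta=Q^2z/a$. The functions $Q^2$, $v$ and $z$ are smooth on $M$. Inequalities between vectors are understood componentwise.

Write $\Box=\partial_t-\Delta$, where $\Delta f=f_{ss}+(\alpha+2\beta)f_s$ on radial functions. The Ricci flow becomes (compare \cite{app})
\begin{equation}\label{eq.u}
\Box u=F(u):=-b^{-2}\big(2Q^2,\,4-2Q^2\big),\qquad \partial_t\,ds=(\alpha_s+2\beta_s+N)\,ds.
\end{equation}
This system is \emph{cooperative}, meaning that the off-diagonal entries of $DF$ are nonnegative. The second equation gives the commutation rule $\Box(f_s)=(\Box f)_s-Nf_s$, from which we compute
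\begin{align}
\Box u_s&=(DF(u)-N)u_s,\label{eq.us}\\
\Box v&=-2\alpha v_s+b^{-2}Q^2\big(8Q^2z-6v-2z^2v\big),\label{eq.v}\\
\Box z&=2(\alpha-2\beta)z_s+b^{-2}(1-z^2)(4v-2Q^2z),\label{eq.z}\\
\Box Q^2&=b^{-2}\big(8Q^2(1-Q^2)-4(v-Q^2z)^2\big),\label{eq.Q}\\
\Box a^2&=-4Q^4-4v^2,\qquad \Box b^2=-8+4Q^2(1-z^2).\label{eq.ab}
\end{align}
On $S$, the last equation reads
\begin{equation}\label{eq.bolt}
\partial_tb^2=4kz-8.
\end{equation}
The components of the curvature tensor are multiples of $a_{ss}/a$, $b_{ss}/b$, $Q^2b^{-2}-\alpha\beta$, $Q(\alpha-\beta)/b$ and $(4-3Q^2)b^{-2}-\beta^2$. The last one is the sectional curvature of the \emph{horizontal} plane $\ker ds\cap\ker\omega_1$. Hence, if $Q\leq1$,
\begin{equation}\label{eq.Rm}
\abs{\Rm}\leq C\big(b^{-2}+\abs{u_s}^2+\abs{u_{ss}}\big).
\end{equation}

Next we describe the flows on $\R\times S^3/\Z_k$ that are independent of $x$ and have $Q<1$. They preserve $\ell^4:=a^4/(1-Q^2)$ and become extinct in finite time. They are therefore given by $u=U_\ell(T-t)$, where $U_\ell=(\log A,\log B)$ solves $U_\ell'=-F(U_\ell)$ on $(0,\infty)$ and $A(0)=B(0)=0$. From $A^4/\ell^4+A^2/B^2=1$, $(B^2)'=8-4Q^2$ and $(Q^2)'=-8Q^2(1-Q^2)/B^2$, we obtain at each $\tau>0$
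\begin{equation}\label{eq.U}
\begin{gathered}
4\tau\leq B^2\leq8\tau,\qquad \tfrac12\min\{\ell^2,B^2\}\leq A^2\leq\ell^2,\\
B^{-4}\min\{\ell^2,B^2\}\leq U_\ell'\leq\tau^{-1},\qquad U_\ell''\geq-16B^{-2}U_\ell'.
\end{gathered}
\end{equation}
By scaling, $\ell\,\partial_\ell U_\ell=(1,1)-2\tau U_\ell'$, so the components of $\partial_\ell U_\ell$ have absolute value at most $\ell^{-1}$.

\begin{definition}[Admissible Flows]
A Ricci flow on $M$ is \emph{admissible of type $(\ell,T)$} if $g(0)$ has the form \eqref{eq.metric} with $s=x$, satisfies
\begin{equation}\label{eq.pres}
Q\leq1,\qquad\abs z\leq1,\qquad\abs v\leq k,
\end{equation}
and has $u(x,0)=U_\ell(T)-e^{-x}(1,1)$ for large $x$. We denote its maximal existence time by $t_{\max}$. The flow is \emph{monotone} on a subset of space-time if $v>0$ and $z>0$ there.
\end{definition}

By Shi \cite{shi} and Chen--Zhu \cite{CZ}, such an initial metric has a unique flow, which keeps the form \eqref{eq.metric}. As $\inj(M,g(0))>0$, Perelman's noncollapsing theorem \cite{per} applies to it. The next lemma is essentially contained in \cite[Section 5]{app}.

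\begin{lemma}[Preserved Inequalities]\label{lem.pres}
An admissible flow satisfies \eqref{eq.pres} at all times. It is monotone on a rectangle $[X_1,X_2]\times[t_1,t_2]$, $0\leq X_1<X_2\leq\infty$, provided that it is monotone on the bottom and on those sides $x=X_j$ for which $0<X_j<\infty$.
\end{lemma}

\begin{proof}
On compact time intervals, the metrics are uniformly equivalent and $a_{ss}$, $b_{ss}$ are bounded. Hence $Q,v,z,b^{-1}$ are bounded, and so is $\alpha$ away from $S$. On $S$ we have $Q=0$ and $v=k$, while near $S$ equation \eqref{eq.z} is a radial heat equation on $\R^4$ with bounded lower order terms. The maximum principle thus applies. Used on \eqref{eq.Q}, \eqref{eq.z} and \eqref{eq.v}, in this order, it gives \eqref{eq.pres}. We can then read \eqref{eq.v}--\eqref{eq.z} as a cooperative linear system for $(v,z)$, and the second claim follows from the weak and strong maximum principles.
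\end{proof}

We also need the following standard consequence of pseudolocality, compare \cite{top}.

\begin{lemma}[Local Stability]\label{lem.stab}
Let $h(t)$, $t\in[0,\bar t]$, be a Ricci flow with $\inj(h(0))>0$. Let $g_j(t)$, $t\in[0,t_j)$, be Ricci flows whose initial metrics converge to $h(0)$ in the smooth pointed sense. Then, under the same identifications, $g_j(t)\to h(t)$ smoothly on compact sets, uniformly for $t\in[0,\bar t]\cap[0,t_j)$.
\end{lemma}

\begin{proof}
Pseudolocality \cite{per,CTY} bounds the curvature of $g_j$ on any fixed ball for large $j$. The bound, and the length of the time interval on which it holds, depend only on the curvature and injectivity radius bounds of $h$. By Shi's estimates, the flows subconverge on this interval to a complete flow with bounded curvature, which equals $h$ by \cite{CZ}. We repeat this finitely many times.
\end{proof}

Since the base points are arbitrary, the lemma also gives global information. Suppose that every sequence of base points has a subsequence with such a limit $h$. Then the $g_j$ exist beyond $\bar t$ for large $j$, and they satisfy up to $o(1)$ any curvature bound common to all the limits. For a single admissible flow and $\bar t<T$, the lemma yields
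\begin{equation}\label{eq.end}
u(x,t)\to U_\ell(T-t)\quad\text{smoothly as }x\to\infty,\text{ uniformly for }t\in[0,\bar t]\cap[0,t_{\max}).
\end{equation}
In particular $t_{\max}\leq T$. Our last preliminary result adapts \cite[Section 7]{app}.

\begin{lemma}[Curvature Bound]\label{lem.curv}
Suppose that for $t\in[t_1,t_2]$ an admissible flow satisfies $b\geq\varrho$ and is $\kappa$-noncollapsed on scales below $\varrho$. Then $\abs{\Rm}\leq C(\kappa)(\varrho^{-2}+(t-t_1)^{-1})$ for $t\in(t_1,t_2]$.
\end{lemma}

\begin{proof}
Otherwise, we rescale a sequence of counterexamples at points where the ratio of the two sides is at least half its supremum. The limit is a nonflat ancient flow with bounded curvature which is noncollapsed on all scales. Along the rescaled sequence, $\inf b\to\infty$. The orthogonal projection $\Pi$ onto the horizontal planes is smooth on $M$ and independent of time, and $\abs{\nabla\Pi}\leq C(\abs\beta+Q/b)\leq C/b$. The horizontal planes have curvature $O(b^{-2})$. The universal cover of the limit therefore splits into a flat $\R^2$ and a two-dimensional $\kappa$-solution, which is a round sphere by \cite[Corollary 11.3]{per}. However, the radial rays from the base points converge to a ray tangent to this compact factor, a contradiction.
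\end{proof}

\section{Monotone Regions Stay Smooth}\label{sec.smooth}

In this section, we show that no singularity can form behind a cross-section on which the flow remains smooth and monotone.

\begin{proposition}[Lower Bounds in Monotone Regions]\label{prop.mono}
Let $g$ be admissible, let $t_0<t_1\leq t_{\max}$, and let $X\colon[t_0,t_1]\to(0,\infty)$ be continuous. Set $\Omega=\{x\leq X(t),\ t_0\leq t<t_1\}$. Suppose that the flow is monotone on $\Omega\cap\{t=t_0\}$, and that $a$, $v$ and $z$ have positive lower bounds on $\Omega\cap\{x=X(t)\}$. Then $v$, $z$ and $b$ have positive lower bounds on $\Omega$.
\end{proposition}

\begin{proof}
Write $y=Q^2$, $\nu=\frac1{100}$ and $\sigma(r)=(80+\Lambda r^\nu)^{-1}$. For large $\Lambda$, the inequalities
\begin{equation}\label{eq.barrier}
v>e^{2(1-y)}\sigma(a),\qquad z>\tfrac74\sigma(b)
\end{equation}
hold on the bottom and the side of $\Omega$. Here we use that the first right-hand side is always less than $\frac1{10}$, whereas $v=k$ on $S$. We claim that \eqref{eq.barrier} holds on all of $\Omega$. If not, consider a point at the first time at which one of the two inequalities becomes an equality. Note that $\theta:=-d\log\sigma/d\log r$ lies in $(0,\nu)$ and satisfies $d\theta/d\log r=\theta(\nu-\theta)\leq\theta$. Moreover, $y^{\nu/2}\sigma(a)\leq\sigma(b)\leq\sigma(a)$.

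\emph{Case 1: Equality for $v$.} The point does not lie on $S$, and $G=\log v-\log\sigma(a)+2y$ satisfies $G_s=0$ and $\Box G\leq0$ there. Thus $(\log v)_s=-\theta\alpha-2y_s$. By \eqref{eq.v} and \eqref{eq.u},
\[
\Box\log v\geq2\theta\alpha^2+4\alpha y_s+\frac y{b^2}\Big(\frac{8yz}v-6-2z^2\Big),\qquad
-\Box\log\sigma(a)\geq-\frac{2\nu y}{b^2}-\theta\alpha^2.
\]
Since $b^2\alpha y_s=2v(v-yz)$, equation \eqref{eq.Q} gives
\[
b^2(4\alpha y_s+2\Box y)=16y(1-y)+8yz(v-yz)\geq16y(1-y)-8y^2z^2.
\]
From $0<z\leq1$ and $v\leq\frac1{10}$, we get $2z^2+8yz^2\leq2(1-y)+yz/v$. Adding up,
\[
\frac{b^2}y\,\Box G\geq14(1-y)+\frac{7yz}v-6-2\nu.
\]
This is positive if $y\leq\frac12$. If $y\geq\frac12$, we use $z/v\geq\frac74y^{\nu/2}e^{2y-2}$ and $ye^{2y-1}\geq2y^2\geq2y-\frac12$ to find
\[
\frac{7yz}v\geq12ye^{2y-2}\geq4.4\,(2y-\tfrac12).
\]
The right-hand side above is then at least $5.8-5.2y-2\nu>0$. This is a contradiction.

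\emph{Case 2: Equality for $z$.} Now $G=\log z-\log\sigma(b)$ satisfies $G_s=0$, $G_{ss}\geq0$ and $\Box G\leq0$. Using $(\log z)_s=-\theta\beta$, $b^2\alpha\beta=vz$ and $-\Box\log\sigma(b)\geq-4\nu b^{-2}-\theta\beta^2$, we obtain from \eqref{eq.z}
\[
b^2\,\Box G\geq(1-z^2)\Big(\frac{4v}z-2y\Big)-2\nu vz-4\nu.
\]
This remains valid on $S$, where the term $2\alpha G_s$ has the limit $2G_{ss}\geq0$. We have $z\leq\frac1{40}$ and $v/z\geq\frac47$, so that $4v/z-2y\geq v/(2z)$. Hence $b^2\Box G\geq0.49\cdot\frac47-4\nu>0$, again a contradiction.

This proves \eqref{eq.barrier} and, as $b$ is bounded above, the lower bounds for $v$ and $z$. Because $\frac74\sigma(0)>2/k$, equation \eqref{eq.bolt} shows that $b(0,t)$ increases whenever it is small enough. So $b(0,t)$ has a positive lower bound, and $b_s\geq0$ extends it to $\Omega$.
\end{proof}

\begin{corollary}\label{cor.exist}
If an admissible flow of type $(\ell,T)$ is monotone on $M\times\{t_0\}$, then $t_{\max}=T$. On $M\times[t_0,T)$, the flow is monotone and satisfies $u\leq U_\ell(T-t)$.
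\end{corollary}

\begin{proof}
Monotonicity follows from Lemma \ref{lem.pres}, and the upper bound then follows from \eqref{eq.end}. Suppose that $t_{\max}<T$. By \eqref{eq.end}, the flow extends smoothly to $t_{\max}$ near $x=X$ if $X$ is large. By the strong maximum principle, it is monotone at $(X,t_{\max})$. Proposition \ref{prop.mono} now bounds $b$ from below. Perelman's noncollapsing theorem and Lemma \ref{lem.curv} then bound the curvature up to $t_{\max}$, a contradiction.
\end{proof}

\section{Returning to the Type I Rate}\label{sec.typeI}

We measure the position of a cross-section relative to the cap by the area coordinate $m=\int_0^sa\,ds$, which is smooth on $M$. We have $\Delta m=2v+2Q^2z$, hence $\Box m=-2k$ on $S$. The commutation rule gives $(\Box m)_s=\Box a+Na$, and therefore
\begin{equation}\label{eq.m}
\Box m=-2k-2\int_0^s\frac{aQ^2(1-z^2)}{b^2}\,ds.
\end{equation}
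So $\Box m\leq-2k$, and $\Box m$ is nonincreasing in $x$. The point of the next estimate is that it assumes nothing about the curvature near $S$ at time $t_0$.

\begin{proposition}[Universal Type I Bound]\label{prop.typeI}
There is a universal constant $C_1$ such that the following holds. Let $g$ be admissible of type $(\ell,T)$, let $\e\geq16\ell^2$, and set $\eta=\e/k$ and $t_0=T-\e-\eta$. Suppose that at time $t_0$ the flow is monotone on $M$ and there are $0<X<Y$ with
\begin{equation}\label{eq.hyp}
b^2(X)<9\eta,\qquad\int_X^Ya\,ds<35\e,\qquad u(Y)>U_\ell(\e+\eta-\ell^2).
\end{equation}
Then $\abs{\Rm}\leq C_1\ell^{-2}$ on $M\times[T-4\ell^2,T-3\ell^2]$.
\end{proposition}

\begin{proof}
Write $L=\ell^2$ and $U=U_\ell$. By Corollary \ref{cor.exist}, for $t\geq t_0$ the flow is monotone with $a^2\leq L$ and $b^2\leq8(T-t)$. In particular $0\leq\Delta m\leq2k+2$. The function $\mu=m-m(X,t)$ satisfies $\Box\mu=\Box m-\Box m(X,t)-\Delta m(X,t)$. Hence
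\begin{equation}\label{eq.mu}
\Box\mu\geq-2k-2\quad\text{for }x\leq X,\qquad\Box\mu\leq0\quad\text{for }x\geq X.
\end{equation}

\emph{Step 1: The cap comes close to $X$.} By \eqref{eq.mu} and $\mu_s^2\leq L$, the function $E=\exp\big((\mu+(2k+3)(t-t_0))/L\big)$ satisfies $\Box E\geq0$ for $x\leq X$. Since $\Box b^2\leq-4$, the inequality
\[
b^2+4(t-t_0)\leq9\eta+8\e E
\]
passes from $t=t_0$ and $x=X$ to all of $\{x\leq X,\ t\geq t_0\}$. On $S$ at time $t_1=t_0+3\eta$, it gives $E\geq3/(8k)$. That is,
\[
m(X,t_1)\leq(6k+9)\eta+L\log(8k/3)\leq7\e.
\]

\emph{Step 2: A travelling lower barrier.} Define
\[
m_0(t)=\begin{cases}m(X,t)+35\e+20(t-t_0),&t_0\leq t\leq t_1,\\ \max\{m_0(t_1)-k(t-t_1),0\},&t\geq t_1.\end{cases}
\]
Then $m_0(t_1)\leq43\e$, so $m_0=0$ for $t\geq T-\e/2$. By \eqref{eq.m} and \eqref{eq.mu}, we have $\Box m-m_0'\leq-20$ wherever $m>m_0$. At corners, we use left derivatives in time. Define $\zeta$ by
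\[
e^{-\zeta/L}=e^{-(T-L-t)/L}+e^{-(m-m_0(t))/L},
\]
and put $\lambda=\partial\zeta/\partial m\in(0,1)$. Note that $\zeta<\min\{T-L-t,\,m-m_0\}$. Where $\zeta>0$, we find
\[
\Box\zeta=-(1-\lambda)+\lambda(\Box m-m_0')+\lambda(1-\lambda)a^2/L\leq-1-18\lambda.
\]

We claim that $u>U(\zeta)$ wherever $\zeta>0$. At time $t_0$, such points have $x>Y$, so the claim follows from \eqref{eq.hyp} and monotonicity. It holds for large $x$ by \eqref{eq.end}. It also holds for small $\zeta$, because $\{\zeta\geq0\}$ avoids $S$ and $U(\zeta)\to-\infty$ as $\zeta\searrow0$. If it fails, there is consequently a first time and a point at which $u\geq U(\zeta)$, with equality in some component $j$. For either value of $j$ we have $a\leq B(\zeta)$ there, as $A\leq B$ and $a\leq b$. By \eqref{eq.U} and cooperativity, the $j$-th components then satisfy
\[
\Box\,U(\zeta)=U'\Box\zeta-U''\lambda^2a^2\leq U'(\Box\zeta+16\lambda^2)<-U'=F(U(\zeta))\leq F(u)=\Box u.
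\]
This is impossible at a first contact point, and the claim follows.

If $t\in[T-8L,T-3L]$ and $m\geq2L$, then $\zeta\geq(2-\log2)L>L$. So at these points
\begin{equation}\label{eq.outer}
b^2\geq4L,\qquad a^2\geq L/2.
\end{equation}

\emph{Step 3: The cap.} For $t\in[T-8L,T-3L]$, let $m_1(t)=\max\{T-6L-t,-L\}$ and $m_2=\max\{m_1,0\}$. On $\{m\leq2L\}$, consider
\[
G_1=b^2-(m-m_1),\qquad G_2=a^2-\tfrac15(m-m_2).
\]
Both are nonnegative at $t=T-8L$ and, by \eqref{eq.outer}, on $m=2L$. We have $\Box G_1\geq2k-9>0$, so $G_1\geq0$. A negative minimum of $G_2$ would lie off $S$ and have $v=\frac1{10}$. There $\Box G_2\geq-5+\frac15(2k-1)>0$ by \eqref{eq.ab}, so $G_2\geq0$ as well. On $M\times[T-5L,T-3L]$, we conclude that
\[
b\geq\ell,\qquad a^2\geq\tfrac15\min\{m,2L\}.
\]
As $(\sqrt m)_s=a/(2\sqrt m)$, the second bound implies $a\geq\frac1{10}\min\{s,\ell\}$.

Consider a ball of radius $r\leq\ell$ centred at distance $s_0$ from $S$. It contains an intrinsic $\frac r2$-ball in each cross-section with $s-s_0\in[\frac r4,\frac r2]$. These cross-sections fibre over spheres of radius at least $\frac r2$, with fibres of length at least $\frac{2\pi}k\cdot\frac r{40}$. The ball thus has volume at least $\kappa r^4$ for a universal $\kappa>0$. Lemma \ref{lem.curv} with $\varrho=\ell$ finishes the proof.
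\end{proof}

The hypotheses \eqref{eq.hyp} will be produced by a gentle step in the extinction time. Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, $0<\chi'\leq2$ on $(0,1)$, and $\chi(\frac34)\leq\frac9{10}$.

\begin{lemma}[The Step]\label{lem.step}
Let $T'>\e>0$ and $\eta=\e/k$. Let $h_\ell$ be the flow on $\R\times S^3/\Z_k$ with initial data $s=x$ and
\[
u=w_\ell(x):=U_\ell\big(T'+\e\chi(\ell x/(32\e))\big).
\]
If $\ell$ is small, then $\abs z,\abs v\leq\frac12$ initially, the flow exists on $[0,T'-\eta]$, and $\abs{\Rm}\leq C_0/(T'-t)$ with $C_0$ universal. Moreover, \eqref{eq.hyp} holds at time $T'-\eta$ with $X=-\e/\ell$ and $Y=33\e/\ell$.
\end{lemma}

\begin{proof}
In this proof, $C$ and $c$ may depend on $T'$ and $\e$, but not on $\ell$. By \eqref{eq.U}, initially $0\leq(b^2)_s\leq\ell/2$, $a\geq\ell/2$ and $\abs{u_s}+\abs{u_{ss}}\leq C\ell$. This gives the first claim.

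The comparison principle for \eqref{eq.u} yields $U_\ell(T'-t)\leq u\leq U_\ell(T'+\e-t)$. So for $t\leq T'-\eta$, we have $a\leq\ell$ and $b^2\geq4(T'-t)$, and $DF(u)$ and $D^2F(u)$ are bounded by $C$. From \eqref{eq.us} we get $u_s\geq0$ and $\Box(\alpha+\beta)\leq C(\alpha+\beta)$, hence $\abs{u_s}\leq C\ell$. Differentiating \eqref{eq.us} gives a linear system for $u_{ss}$ with bounded coefficients and source $O(\ell^2)$, hence $\abs{u_{ss}}\leq C\ell$. The curvature bound, and with it the existence claim, follow from \eqref{eq.Rm}. Moreover $ds=(1+O(\ell))\,dx$ by \eqref{eq.u}, which gives the middle inequality in \eqref{eq.hyp}.

Let $d$ be the signed distance from a fixed cross-section. Then $\Box d=-\alpha-2\beta$ on this cross-section, and $(\Box d)_s=N$. As the oscillation of $u$ is at most $C$, we have $\int N\,ds\leq C\ell$, and so $\abs{\Box d}\leq C\ell$. We may therefore compare $\alpha+\beta$ with $e^{Ct\pm d}$, and find that it is at most $Ce^{-r}$ at distance $r$ from $\{0\leq x\leq32\e/\ell\}$. Lemma \ref{lem.stab} identifies the limits of $u$ at $\pm\infty$. Integrating from there, we obtain at time $T'-\eta$
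\[
\abs{u(X)-U_\ell(\eta)}+\abs{u(Y)-U_\ell(\e+\eta)}\leq Ce^{-\e/(2\ell)}.
\]
By \eqref{eq.U}, $B^2(\eta)\leq8\eta$ and $U_\ell(\e+\eta)-U_\ell(\e+\eta-\ell^2)\geq c\ell^4$. The other two inequalities follow.
\end{proof}

We choose $C_0$ so large that the flows $U_\ell(T'-t)$ also satisfy $\abs{\Rm}\leq C_0/(T'-t)$ for every $\ell$.

\section{Construction of the Oscillating Flow}\label{sec.construction}

We call an admissible flow \emph{good} if, for some $X_*>0$ and $t_*\in[0,t_{\max})$, it is monotone on
\begin{equation}\label{eq.good}
\big([0,X_*]\times\{t_*\}\big)\cup\big(\{X_*\}\times[0,t_*]\big)\cup\big([X_*,\infty)\times\{0\}\big).
\end{equation}
By Lemma \ref{lem.pres} and Corollary \ref{cor.exist}, a good flow of type $(\ell,T)$ exists on $[0,T)$ and is monotone on $M\times[t_*,T)$.

\begin{proposition}[Adding One Oscillation]\label{prop.step}
Let $g$ be good of type $(\ell_0,T)$, and let $\bar t<T$, $\e>0$ and $\Lambda>0$. Then there exist $\ell>0$ with $16\ell^2\leq\e$ and, for all small $\delta>0$, good flows $g_\delta$ of type $(\ell,T+2\e)$ with the following properties.
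\begin{enumerate}[i)]
\item As $\delta\to0$, $g_\delta\to g$ smoothly on compact subsets of $M\times[0,\bar t]$. Uniformly for $t\leq\bar t$,
\[
\sup_M\abs{\Rm_{g_\delta(t)}}\leq\max\Big\{\sup_M\abs{\Rm_{g(t)}},\frac{C_0}{T-t}\Big\}+o(1).
\]
\item At some time in $(\bar t,T+\e)$, we have $\abs{\Ric_{g_\delta}}\geq\Lambda$ on $S$.
\item $\abs{\Rm_{g_\delta}}\leq C_1\ell^{-2}$ on $M\times[T+2\e-4\ell^2,T+2\e-3\ell^2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\bar t\geq t_*$. Fix $\ell<\ell_0$ with $16\ell^2\leq\e$ such that Lemma \ref{lem.step} applies with $T'=T+\e$.

\emph{Step 1: The initial metrics.} Let $\hat T(\xi)=T+\e\chi(\xi)$. Choose a smooth $\hat\ell\colon\R\to[\ell,\ell_0]$ which equals $\ell_0$ for $\xi\leq\frac13$ and $\ell$ for $\xi\geq\frac23$. Set
\[
V(\xi,t)=U_{\hat\ell(\xi)}\big(\hat T(\xi)-t\big).
\]
The family $V$ need not increase in $\xi$ at time $0$, but it does so shortly before extinction. Indeed, if $\hat T(\xi)-t=\tau\leq\ell^2/8$, then $\partial_\xi V\geq\hat T'/(8\tau)-\abs{\hat\ell'}/\ell$ by \eqref{eq.U}. We can thus fix $\tau>0$ so small that
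\begin{equation}\label{eq.tau}
\begin{gathered}
\partial_\xi V\big(\xi,\hat T(\xi)-\tau\big)>0\quad\text{for }\xi\in[\tfrac14,\tfrac34],\\
\hat T(\tfrac14)-\tau>T,\qquad\log b_g(0,\bar t)-\log(3\sqrt\tau)>\Lambda(T+\e).
\end{gathered}
\end{equation}
At $\xi=\frac14$ and $\xi=\frac34$, we have $\partial_\xi V>0$ at all times. Let $g_\delta$ be the flow with initial data $s=x$ and
\[
u_\delta(x,0)=u(x,0)+\big[V(\delta x-1,0)-U_{\ell_0}(T)\big]+\big[w_\ell(x-3/\delta)-U_\ell(T+\e)\big].
\]
This equals $u(x,0)$ for $x\leq1/\delta$. Up to the term $-e^{-x}(1,1)$, it equals $V(\delta x-1,0)$ on $[1/\delta,3/\delta]$ and $w_\ell(x-3/\delta)$ on $[2/\delta,\infty)$. So for small $\delta$, the flow $g_\delta$ is admissible of type $(\ell,T+2\e)$. Writing $x(\xi)=(1+\xi)/\delta$, it is initially monotone on $[X_*,x(\frac14)]$ and on $[x(\frac34),\infty)$.

The pointed limits of $g_\delta(0)$ as $\delta\to0$ are the initial metrics of $g$, of the cylinders $V(\xi,\cdot)$, of $h_\ell$, and of the cylinder $U_\ell(T+2\e-t)$. Lemma \ref{lem.stab} therefore gives i).

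\emph{Step 2: The slowly varying region.} We claim that, as $\delta\to0$,
\begin{equation}\label{eq.slow}
u_\delta(x(\xi),t)\to V(\xi,t),\qquad\delta^{-1}\partial_su_\delta(x(\xi),t)\to\partial_\xi V(\xi,t),
\end{equation}
uniformly for $\xi\in[\frac14,\frac34]$ and $t\leq\hat T(\xi)-\tau$, as long as $g_\delta$ exists.

Choose $c>0$ such that $\hat T$ varies by less than $\tau/2$ on intervals of length $c$. By Lemma \ref{lem.stab}, at these times $g_\delta$ is smoothly close to one of the cylinders near each point with $\abs{x-x(\xi)}\leq c/\delta$, uniformly as $\delta\to0$. This gives the first limit. It also shows that in this region $W=\delta^{-1}\partial_su_\delta$ solves \eqref{eq.us} with uniformly controlled coefficients. We have $\abs W\leq C$ initially and $\abs W\leq\delta^{-1}$ on the sides. By the maximum principle,
\[
\abs W\leq Ce^{Ct}\big(1+\delta^{-1}e^{-c/\delta}\cosh(x-x(\xi))\big),
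\]
with $C$ independent of $\delta$ and $\xi$. Along any sequence $\delta_j\to0$, $\xi_j\to\xi$, the translates of $W$ by $x(\xi_j)$ thus subconverge to a bounded solution of $W_t=W_{xx}+DF(V(\xi,t))W$ on $\R$, with constant initial value $\partial_\xi V(\xi,0)$. The only such solution is $\partial_\xi V(\xi,t)$. This proves \eqref{eq.slow}.

\emph{Step 3: The flows $g_\delta$ are good.} Let $t_1=\hat T(\frac34)-\tau$, and note that $t_1<T+\e-\eta$. Define a continuous function $X$ on $[0,t_1]$ by
\[
X(t)=x(\tfrac14)\ \text{ for }t\leq\hat T(\tfrac14)-\tau,\qquad X\big(\hat T(\xi)-\tau\big)=x(\xi)\ \text{ for }\xi\in[\tfrac14,\tfrac34].
\]
Fix a small $\delta$. By \eqref{eq.tau} and \eqref{eq.slow}, the functions $a,v,z$ of $g_\delta$ have positive lower bounds on $\{x=X(t)\}$ and on $\{x(\frac34)\}\times[0,t_1]$, as long as the flow exists. By i), $g_\delta$ is monotone on the two compact pieces of \eqref{eq.good}. Lemma \ref{lem.pres}, applied to $[X_*,x(\frac14)]\times[0,t_*]$, then shows that it is monotone on $[0,x(\frac14)]\times\{t_*\}$. By Proposition \ref{prop.mono}, the functions $v$, $z$ and $b$ have positive lower bounds on
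\[
\big\{x\leq X(t),\ t_*\leq t<\min\{t_1,t_{\max}\}\big\}.
\]
On the other side, consider points with $x\geq X(t)$ and $t\leq t_1$. As $\delta\to0$, they subconverge to points of the limit flows from Step 1 at which $b^2\geq4\tau$. So $b^2\geq\tau$ at all such points if $\delta$ is small.

If $t_{\max}\leq t_1$, then Perelman's noncollapsing theorem and Lemma \ref{lem.curv} would now bound the curvature up to $t_{\max}$. Hence $t_{\max}>t_1$, and $g_\delta$ is good, with $x(\frac34)$ and $t_1$ in the roles of $X_*$ and $t_*$.

\emph{Step 4: The two rates.} By monotonicity and \eqref{eq.slow}, $b^2(0,t_1)\leq b^2(x(\frac34),t_1)\leq9\tau$. Since $\abs{\partial_t\log b}\leq\abs{\Ric}$, property ii) follows from i), the last condition in \eqref{eq.tau} and the mean value theorem on $[\bar t,t_1]$.

Finally, $g_\delta$ is monotone on $M$ at time $T+\e-\eta>t_1$. Translated by $3/\delta$, it converges to $h_\ell$ up to this time. The strict inequalities \eqref{eq.hyp} from Lemma \ref{lem.step} thus hold for $g_\delta$ if $\delta$ is small, and Proposition \ref{prop.typeI} gives iii).
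\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.osc}]
Taking products with $\R^{n-4}$, we may assume that $n=4$. We first need one good flow $g_0$. Let $(a,b)=\exp(-e^{-x})(1,2)$ for $x\geq x_0$, with $x_0$ large. Extend $a$ to an odd function with $0<a_x\leq k=a_x(0)$. Extend $z$ to a positive even function of size $O(e^{-x_0})$, and define $b$ on $[0,x_0]$ by $(b^2)_x=2az$. Then $b>1>a$, and the resulting flow is good with $t_*=0$.

Suppose that $g_i$ is good of type $(\ell_i,T_i)$. Set $\e_i=\frac14\min\{\ell_i^2,\e_{i-1}\}$, with $\e_{-1}=1$. Set $\bar t_i=T_i-\ell_i^2$ if $i\geq1$, and $\bar t_0=0$. We apply Proposition \ref{prop.step} with $\bar t_i$, $\e_i$ and $\Lambda=\Phi(\e_i)+1$. This gives a good flow $g_{i+1}$ of type $(\ell_{i+1},T_{i+1})$, $T_{i+1}=T_i+2\e_i$, and a time $t_i'\in(\bar t_i,T_i+\e_i)$ as in ii). We take $\delta$ so small that, on $[0,\bar t_i]$, each of the following is at most $2^{-i-1}$: the error term in i), the change of $\abs{\Ric}$ on $S$, and the $C^i$-distance between $g_{i+1}$ and $g_i$ on $\{x\leq i\}$.

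The times $T_i$ and $\bar t_i$ increase to a limit $T$, with $T-T_i\leq\frac83\e_i\leq\ell_i^2$. The flows $g_i$ converge smoothly on compact subsets of $M\times[0,T)$. For $t\leq\bar t_i$ and $j\geq i$, we have
\[
\sup_M\abs{\Rm_{g_j(t)}}\leq\max\Big\{\sup_M\abs{\Rm_{g_i(t)}},\frac{C_0}{T_i-t}\Big\}+1.
\]
The limit $g$ is thus a Ricci flow with bounded curvature on compact time intervals. It is complete because $s=x$ at time $0$.

By iii) and the last estimate, $\abs{\Rm_g}\leq C\ell_i^{-2}$ on $M\times[T_i-4\ell_i^2,T_i-3\ell_i^2]$ for $i\geq1$, with $C$ universal. At the midpoint $t_i$ of this interval, $r_{\Rm}\geq c\ell_i$ on all of $M$, while $T-t_i\leq5\ell_i^2$. This is the first estimate in \eqref{eq.osc}. For the second, let $p\in S$. Since $t_i'<\bar t_{i+1}$ and $T-t_i'\geq\e_i$, we get $\abs{\Ric_g}(p,t_i')\geq\Phi(\e_i)\geq\Phi(T-t_i')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.closed}]
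Carry out the construction with $\Phi(r)=2\Lambda/r$. With $T_{J+1}$ in place of $T$, the flow $g_{J+1}$ satisfies the required estimates with room to spare. Cut off the term $e^{-x}(1,1)$ of its initial data near a large $x=X$, and double the manifold there. As $k$ is even, this gives a metric on $S^2\times S^2$.

Fix $\bar t<T_{J+1}$ close to $T_{J+1}$ and let $X\to\infty$. By Lemma \ref{lem.stab}, the closed flows exist beyond $\bar t$, inherit the curvature estimates, and have $b^2\leq9(T_{J+1}-\bar t)$ at time $\bar t$. Since $\Box b^2\leq-4$, they become singular before $\bar t+3(T_{J+1}-\bar t)$. Their singular times are therefore as close to $T_{J+1}$ as we wish.
\end{proof}

\section{Pointwise Analysis in Dimension Three}\label{sec.three}

Let $(M^3,g(t))$ be as in Theorem \ref{thm.tri}. We recall the known results that we need. By Hamilton--Ivey pinching \cite{ham2}, upper bounds for $\Sc$ imply bounds for $\abs{\Rm}$. By Perelman's theorem (\cite[Theorem 12.1]{per}, \cite[Theorem 52.7]{KL}), whenever $\Sc(p_j,t_j)\to\infty$, the flows based at $(p_j,t_j)$ and rescaled by $\Sc(p_j,t_j)$ subconverge smoothly to a $\kappa$-solution on $(-\infty,0]$. We call these the \emph{blow-up limits}. In particular, $\abs{\nabla\Sc}\leq C\Sc^{3/2}$ and $\abs{\partial_t\Sc}\leq C\Sc^2$ where $\Sc$ is large. If $\Sc(p,t_j)$ is bounded for some $t_j\nearrow T$, these estimates bound the curvature near $p$ up to time $T$. Thus
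\begin{equation}\label{eq.sing}
p\in\Sigma\iff\Sc(p,t)\to\infty\text{ as }t\nearrow T.
\end{equation}

A compact $\kappa$-solution has positive sectional curvature. If one occurs as a blow-up limit, then $M$ shrinks to a round point by Hamilton \cite{ham1}, and both theorems are clear. We exclude this case from now on. By Brendle \cite{bre}, every blow-up limit is then a shrinking round cylinder, a quotient of it, or the Bryant soliton.

These models are distinguished by the scale-invariant function
\[
\varphi=\Sc^{-2}\partial_t\Sc=-\partial_t(1/\Sc).
\]
On the cylinder and its quotients, $\varphi\equiv1$. The Bryant soliton has $\Ric=\nabla^2f>0$, $\nabla\Sc=-2\Ric(\nabla f)$ and $\partial_t\Sc=2\Ric(\nabla f,\nabla f)$. Its tip is therefore the only critical point of $\Sc$, it is a nondegenerate maximum, and $\varphi$ and $\nabla\partial_t\Sc$ vanish there.

For a large $K_0>\sup\Sc(\cdot,0)+1/T$, consider the set
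\[
\mathcal T=\{(q,t)\mid\Sc>K_0,\ \nabla\Sc=0,\ \varphi<\tfrac12\}.
\]
All blow-up limits at points of $\mathcal T$ are based at the tip of the Bryant soliton. Hence, if $K_0$ is large, then $\nabla^2\Sc<0$ and $\abs\varphi\leq\frac14$ on $\mathcal T$. By the implicit function theorem, $\mathcal T$ is a disjoint union of smooth curves $(\gamma(t),t)$, which we call \emph{tip curves}. Writing $\Sc_\gamma(t)=\Sc(\gamma(t),t)$, we have
\begin{equation}\label{eq.tip}
\frac d{dt}\frac1{\Sc_\gamma}=-\varphi=o(1),\qquad\abs{\gamma'}=\abs{(\nabla^2\Sc)^{-1}\nabla\partial_t\Sc}=o(1)\Sc_\gamma^{1/2},
\end{equation}
where $o(1)\to0$ as $\Sc_\gamma\to\infty$, uniformly over all tip curves. A tip curve continues in both time directions as long as $t<T$ and $\Sc_\gamma>K_0$. Since nondegenerate critical points persist, any sequence whose blow-up limit is the Bryant soliton eventually lies at bounded rescaled distance from $\mathcal T$.

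The key observation is that tip curves attract the points of $M$. For $p\in M$, set
\[
\rho(t)=\Sc_\gamma(t)^{1/2}\,d_{g(t)}(p,\gamma(t)).
\]

\begin{lemma}[Trapping]\label{lem.trap}
For every $D\geq1$ there is $K(D)>K_0$ such that the conditions $\rho\leq D$ and $\rho<1$ are each preserved as long as $\Sc_\gamma\geq K(D)$. If $\Sc_\gamma\to\infty$ as $t\nearrow T$, then $(T-t)\Sc_\gamma\to\infty$. If in addition $\rho$ is bounded, then $\rho\to0$.
\end{lemma}

\begin{proof}
The Bryant soliton has positive Ricci curvature. So if $\Sc_\gamma$ is large, then $\Ric\geq c\Sc_\gamma g$ on $B_{g(t)}(\gamma(t),2D\Sc_\gamma^{-1/2})$, with $c=c(D)>0$. By the first variation of length and \eqref{eq.tip}, the upper right derivative of $\rho$ satisfies
\[
\frac{d^+\rho}{dt}\leq\Sc_\gamma\big(-c\rho+o(1)\big)\qquad\text{while }\rho\leq2D.
\]
For large $\Sc_\gamma$, this is negative when $\frac12\leq\rho\leq2D$, which proves the first claim. If $\Sc_\gamma\to\infty$, integrating \eqref{eq.tip} from $t$ to $T$ gives $1/\Sc_\gamma=o(T-t)$. In particular $\int^T\Sc_\gamma\,dt=\infty$, and the differential inequality forces a bounded $\rho$ to tend to zero.
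\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.tri}]
Call a tip curve \emph{singular} if it exists up to $T$ and $\Sc_\gamma\to\infty$. Its \emph{basin} $\mathcal B_\gamma$ is the set of points $p$ with $\rho\to0$. By Lemma \ref{lem.trap}, for $t_0$ close to $T$,
\[
\mathcal B_\gamma=\bigcup_{t_0\leq t<T}B_{g(t)}\big(\gamma(t),\Sc_\gamma(t)^{-1/2}\big),
\]
and this union is increasing. The exponential map at the tip of the Bryant soliton is a diffeomorphism, so each of these sets is an open $3$-cell. By Brown's theorem on monotone unions of open cells \cite{bro}, $\mathcal B_\gamma$ is homeomorphic to $\R^3$.

Every $p\in\mathcal B_\gamma$ has $\Sc(p,t)/\Sc_\gamma(t)\to1$ and satisfies iii). As $r_{\Rm}^{-2}\geq\abs{\Rm}$, also $(T-t)r_{\Rm}^{-2}(p,t)\to\infty$. Moreover, $\mathcal B_\gamma=\{q\mid\Sc(p,t)^{1/2}d_{g(t)}(p,q)\to0\}$, so two basins are either equal or disjoint.

Now let $p\in\Sigma$, and suppose that the Bryant soliton is the blow-up limit along some sequence $(p,t_j)$. Then for some $D$ and all large $j$, there is a tip curve with $\rho(t_j)\leq D$ and $\Sc_\gamma(t_j)\geq\frac12\Sc(p,t_j)$. The tip maximises $\Sc$ on the Bryant soliton. After enlarging $K(D)$, the conditions $\rho\leq D$ and $\Sc_\gamma\geq K(D)$ therefore imply $\Sc_\gamma\geq\frac12\Sc(p,\cdot)$. By \eqref{eq.sing}, we can take $j$ so large that $\Sc(p,t)>4K(D)$ for $t\geq t_j$. By Lemma \ref{lem.trap}, $\Sc_\gamma$ can then never drop to $K(D)$. Hence $\gamma$ is singular and $p\in\mathcal B_\gamma$.

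If $p\in\Sigma$ lies in no basin, all blow-up limits at $p$ are thus cylindrical. So $\varphi(p,t)\to1$, and
\[
\frac1{\Sc(p,t)}=\int_t^T\varphi(p,t')\,dt'=(1+o(1))(T-t).
\]
This is ii). Consider the flows $(T-t)^{-1}g(t+(T-t)s)$ based at $p$. Applying Perelman's theorem at rescaled times $s$ close to $1$, we see that they subconverge for $s\in(-\infty,1)$. Every limit has $\abs{\Rm}=c_0/(1-s)$, where $c_0$ is the value of $\abs{\Rm}/\Sc$ on the cylinder. Solving $c_0/(1-r^2)=r^{-2}$, we obtain $(T-t)r_{\Rm}^{-2}(p,t)\to1+c_0$. In particular $p\in\Sigma_I$. The basins are consequently the components of $\Sigma_{II}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.structure}]
Let $t_*=T-1/K_0$, and consider a tip curve with $\Sc_\gamma\geq2K_0$ at some time in $[t_*,T)$. Since $\abs{(1/\Sc_\gamma)'}\leq\frac14$, it exists on all of $[t_*,T)$, with $\Sc_\gamma\geq\frac43K_0$. The set $\mathcal T\cap\{t=t_*,\ \Sc\geq\frac43K_0\}$ is compact and discrete. So there are only finitely many such curves, and hence finitely many basins.

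If one of these curves is singular, then $\Sigma_{II}\neq\emptyset$ and $(T-t)\max\Sc\to\infty$. The set $\Sigma_{II}$ is open, and it is not all of $M$ because its components are noncompact. As $M$ is connected, $\partial\Sigma_{II}\neq\emptyset$. As $\Sigma$ is closed, $\partial\Sigma_{II}\subseteq\Sigma\setminus\Sigma_{II}=\Sigma_I$.

If none of them is singular, then $\Sigma_{II}=\emptyset$. On each of the finitely many curves, the Lipschitz function $1/\Sc_\gamma$ has a positive limit. So $\Sc$ is bounded on $\mathcal T$, and the Bryant soliton is not a blow-up limit. For every $\e\in(0,1)$ there is thus a $K$ such that $\varphi\geq1-\e$ wherever $\Sc\geq K$. If $\Sc(p,t)\geq K$, then $\Sc(p,\cdot)$ increases from time $t$ on, and $1/\Sc(p,t)\geq(1-\e)(T-t)$. This shows that $\limsup_{t\nearrow T}(T-t)\max\Sc\leq1$, so the flow is of Type~I. Finally, $\Sigma\neq\emptyset$ by compactness, and part ii) of Theorem \ref{thm.tri} shows that $(T-t)\max\Sc\to1$.
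\end{proof}

\end{document}
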